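\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage{algorithm,algorithmic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Regret guarantees in online multi-class omniprediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online omnipredictor issues one sequence of probability forecasts that gives low regret to every decision maker, whatever their loss. With two classes, regret of order $\sqrt T$ is achievable up to logarithms. With $K\geq3$ classes, the best known bound is the calibration rate $T^{K/(K+1)}$, which corresponds to $\varepsilon^{-(K+1)}$ rounds for accuracy $\varepsilon$. We show that the correct exponent of $1/\varepsilon$ is $K/2+O(1)$. Our procedure post-processes a base forecaster and is analyzed through a maximum of shifted scores. It needs $\widetilde O(\varepsilon^{-(K+3)/2})$ rounds, whereas every procedure needs $\Omega(\varepsilon^{-(K+2)/2})$. The same upper bound holds for the swap regret of all bounded decision problems, with no restriction on their number of actions. For three and four classes, we determine the minimax expected regret up to logarithms: it is $T^{3/5}$ and $T^{2/3}$ respectively.
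\end{abstract}

\section{Introduction}

A probability forecast is often used by many decision makers whose losses the forecaster does not know. \emph{Omniprediction} \citep{gopalan22} asks that each of them, by best responding to the forecast, do as well as the best rule in a comparator class. A related requirement is that each of them have small \emph{swap regret} \citep{rothshi,huwu}. For binary outcomes, both goals can be met against an adversary at the rate $\widetilde O(\sqrt T)$ in $T$ rounds \citep{okk,huwu}.

The multi-class problem is much less understood. \citet{hty} obtain online omniprediction with $K$ classes in about $\varepsilon^{-(K+1)}$ rounds by calibrating the forecasts on a grid of the simplex. They note that an exponential dependence on $K$ is unavoidable along this route. This leaves open how many rounds omniprediction itself requires. For swap regret with an unrestricted number of actions, the best bound we know also comes from calibration \citep{fv}.

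The present work determines the exponent for omniprediction to within $1/2$ for every $K$, and exactly for $K=3,4$. Its general upper bound also applies to swap regret.

\subsection{Main contributions}

Our starting point is the method of \citet{denis} for fair multi-class classification. They post-process an arbitrary base predictor by maximizing shifted scores. Their analysis rests on the convex function $\lambda\mapsto\E\max_k(\mathrm{score}_k-\lambda_k)$. Its derivatives are, up to sign, the class frequencies, which can therefore be controlled with no assumption on the base predictor.

We use the same function to control how many different forecasts are ever issued. The classes are now the regions of the simplex where extra forecast values have been placed. The feature is the slope of a decision maker's utility, and the shifts describe the current belief about their loss. A new class is admitted only if it wins with sufficient frequency and margin. Since the function is convex in the shifts, changes of belief cannot undo this progress on average. Our results are the following.

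\begin{itemize}
\item For every $K\ge3$, we build a forecaster whose omniprediction regret is $\widetilde O(T^{(K+1)/(K+3)})$, plus the usual cost of learning the comparators. The bound holds with high probability, simultaneously for all losses, against adaptive adversaries.
\item The same forecaster has swap regret $\widetilde O(T^{(K+1)/(K+3)})$ simultaneously for all bounded decision problems.
\item Every forecaster has omniprediction regret $\Omega(T^{K/(K+2)})$, even for generalized linear losses and two linear comparators.
\item For $K\in\{3,4\}$, a uniformly perturbed forecaster matches this lower bound up to logarithms, in expectation for each loss.
\end{itemize}

These results have three limits. For $K\geq5$, a factor $\varepsilon^{-1/2}$ remains between the two bounds on the number of rounds. For $K=3,4$, the sharp rate is proved with the supremum over losses outside the expectation. Finally, our forecasters are not computationally efficient.

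\subsection{Related works}

The closest work is \citet{hty}. It extends the binary algorithm of \citet{okk} and improves on the multi-class results of \citet{noarov} and \citet{lrs}. \citet{farina} give oracle-efficient reductions through multicalibration. Like these papers, we follow \citet{gopalan23} in splitting the regret into a comparator term and a decision term. In contrast to them, we require unbiasedness only of a hidden base forecast, and we announce a different one.

Without contexts, external regret of order $\sqrt{KT}$ is achievable for each loss \citep{ucal,lss}. For swap regret, \citet{rothshi} and \citet{rivkin} obtain better powers of $T$ than ours, with factors that grow with the number of actions. Their bounds do not cover continuous action sets. \citet{fishelson} obtain swap regret $\widetilde O(T^{(d+1)/(d+3)})$ for a single known decision problem of dimension $d$. \citet{peng} studies calibration for large $K$ and fixed accuracy, while we fix $K$.

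Several of our tools are borrowed. Our cells are the regions of \citet{macbeath}, written for convex functions. Trading the volume of such a region against that of its polar comes from polytope approximation \citep{afm}. The minimax argument with the posterior mean of a convex function is in the spirit of \citet{bubeck}. The rounding step uses the potential method for online set cover \citep{alon} and barycentric spanners \citep{ak}. The base forecaster is an instance of defensive forecasting \citep{vovk}.

\subsection{Outline of the paper}

Section~\ref{sec:setting} defines the problem, states the lower bound and introduces the rule based on shifted scores. Section~\ref{sec:proc} presents the forecasters and their guarantees. Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Multi-class forecasting for unknown losses}
\label{sec:setting}

Fix $K\geq3$ and $T\geq2$, and set $d=K-1$. We identify the labels with $0,e_1,\ldots,e_d\in\R^d$, and a distribution on labels with its mean in
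\[
\cS=\{p\in\R^d:\ p_i\geq0,\ \textstyle\sum_i p_i\leq1\}\enspace.
\]
At round $t$, an adversary who knows the past chooses a context $x_t$ and a label $y_t$. The forecaster sees $x_t$, draws a forecast $p_t\in\cS$, and then sees $y_t$.

The letters $C,c$ denote positive constants that depend only on $K$ and may change between occurrences. We write $|\cdot|$ for cardinality or volume.

\subsection{Omniprediction and swap regret}

A \emph{loss} is a function $\ell(a,y)$ of an action $a$, taken from an arbitrary set, and of a label $y$. We require $|\ell(a,y)-\ell(a,0)|\leq1$, which covers all $[0,1]$-valued losses. We extend $\ell(a,\cdot)$ to an affine function on $\R^d$, so that $\ell(a,p)$ is the expected loss under $p$. The gradient of $-\ell(a,\cdot)$ is denoted by $s_\ell(a)\in[-1,1]^d$. Each loss comes with a best response $a_\ell(p)\in\arg\min_a\ell(a,p)$ for $p\in\cS$, with arbitrary tie-breaking.

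\begin{definition}[Regret]
Let $\mathcal H$ be a class of maps from contexts to actions. We set
\begin{align*}
\Reg_T(\ell)&=\sup_{h\in\mathcal H}\sum_{t=1}^T\big[\ell(a_\ell(p_t),y_t)-\ell(h(x_t),y_t)\big]\enspace,\\
\Swap_T&=\sup_{\ell}\sup_{\kappa}\sum_{t=1}^T\big[\ell(a_\ell(p_t),y_t)-\ell(\kappa(p_t),y_t)\big]\enspace.
\end{align*}
In the second line, $\ell$ ranges over all losses and $\kappa$ over all maps from $\cS$ to actions.
\end{definition}

The quantity $\Swap_T$ dominates the swap regret of every best-responding decision maker. Hence $\Swap_T/T$ bounds the multi-class version of the calibration decision loss of \citet{huwu}. Omniprediction for a class $\mathcal L$ asks that $\Reg_T(\ell)$ be small for all $\ell\in\mathcal L$. As in \citet{okk} and \citet{hty}, we assume that the comparators can be learned online.

\begin{ass}[Learnable comparators]
\label{ass:learn}
A deterministic online learner outputs $g_t\in[-1,1]^d$ after seeing $x_t$, and then receives $\xi_t\in\cS-\cS$. For all sequences, all $\ell\in\mathcal L$ and all $h\in\mathcal H$,
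\[
\sum_{t=1}^T\ip{s_\ell(h(x_t))-g_t}{\xi_t}\leq\rho_T\enspace.
\]
\end{ass}

The main example is the \emph{generalized linear model}. Its losses are $\ell(a,y)=F(a)-\ip ay$, where $a\in[-1,1]^d$ and $F$ is any continuous convex function. Contexts lie in the Euclidean unit ball of $\R^n$ with $n\geq d$. Comparators are the maps $x\mapsto Wx$, where the rows of $W$ have norm at most one. Here $s_\ell(a)=a$, so online gradient descent \citep{zinkevich} gives $\rho_T\leq C\sqrt T$. Although this model is easy for any one known loss, it is hard for omniprediction.

\begin{theo}
\label{thm:lower}
In the generalized linear model, for every forecaster there are an oblivious adversary and a loss $\ell$ such that
\[
\E[\Reg_T(\ell)]\geq c\,T^{K/(K+2)}\enspace.
\]
\end{theo}

\subsection{Rounding with shifted scores}
\label{subsec:shift}

Let $\Phi$ be the set of convex functions on $\R^d$ that vanish at $0$ and are $1$-Lipschitz for $\|\cdot\|_1$. Up to an additive constant, the value function $\varphi(p)=-\inf_a\ell(a,p)$ belongs to $\Phi$. The vector $u(p)=s_\ell(a_\ell(p))$ is a subgradient of $\varphi$ at $p$. Acting on $p$ when the true distribution is $q$ costs
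\[
D(q,p)=\varphi(q)-\varphi(p)-\ip{u(p)}{q-p}=\ell(a_\ell(p),q)-\inf_a\ell(a,q)\enspace.
\]
Since losses are affine in the label, for every action $a$ and every $q$,
\begin{equation}
\label{eq:decomp}
\ell(a_\ell(p),y)-\ell(a,y)\leq D(q,p)+\ip{s_\ell(a)-u(p)}{y-q}\enspace.
\end{equation}
Think of $q$ as an unbiased base forecast. The first term asks that $p$ be close to $q$. The second is easy to control when $p$ takes few values. We measure closeness by the second difference
\[
J_\varphi(z,v)=\varphi(z+v)+\varphi(z-v)-2\varphi(z)\enspace,
\]
which is linear in $\varphi$ and satisfies $D(q,p)\leq J_\varphi(q,2(p-q))$ (Lemma~\ref{lem:J}).

We fix the scales
\begin{equation}
\label{eq:scales}
\tau=1/\lceil T^{2/(d+4)}\rceil,\qquad M=\tau^{-d/2},\qquad\text{so that}\qquad M/\tau+\sqrt{TM}\leq C\tau T\leq CT^{\frac{K+1}{K+3}}\enspace.
\end{equation}
Let $G=\cS\cap\tau\mathbb Z^d$, and let $[z]$ be a point of $G$ nearest to $z$ in $\|\cdot\|_1$. By Lemma~\ref{lem:classic}(a), there is a set $\cF\subset\Phi$ with $\log|\cF|\leq CM$ that approximates every $\varphi\in\Phi$ within $\tau$ on $[-5d,5d]^d$.

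\paragraph{Cells.} Let $\chi(z)=\sum_i|z_i|+|1-\sum_iz_i|$. This convex function is $2$-Lipschitz and equals $1$ on $\cS$. Renormalizing the positive parts of the barycentric coordinates shows that $\mathrm{dist}_1(z,\cS)\leq\chi(z)-1$. For $\psi\in\Phi+\chi$, $q\in\cS$ and $\omega\in(0,1]$, define
\[
E_\omega(\psi,q)=\{v\in\R^d:\ J_\psi(q,v)\leq\omega\}\enspace.
\]
This set is convex and symmetric, and it contains the $\ell_1$-ball of radius $\omega/6$. Moreover,
\begin{equation}
\label{eq:near}
v\in E_\omega(\psi,q)\quad\Longrightarrow\quad\mathrm{dist}_1(q+v,\cS)\leq J_\chi(q,v)\leq\omega\enspace,
\end{equation}
so it lies in $[-2,2]^d$. A \emph{cell} is a pair $(z,E)$ with $z\in\cS$ and $E=E_\tau(\psi',z)$ for some $\psi'\in\Phi+\chi$.

\paragraph{Shifted scores.} We regard a finite nonempty list $\cK$ of cells as a set of classes. Given $\psi\in\Phi+\chi$, the class $(z,E)$ has score $\ip\theta z$ at the feature $\theta$, and shift
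\[
\lambda_{z,E}(\psi)=\frac1{|E|}\int_E\psi(z+v)\,dv-\tau\log|E|\enspace.
\]
The counterpart of the dual function of \citet{denis} is
\[
H(\cK,\psi)=\int_{[-3,3]^d}\ \max_{(z,E)\in\cK}\big(\ip\theta z-\lambda_{z,E}(\psi)\big)\,d\theta\enspace.
\]
It is convex in $\psi$ and nondecreasing in $\cK$. Since $c\tau^d\leq|E|\leq C$, it also satisfies $|H|\leq C$.

\begin{theo}
\label{thm:dicho}
There is a constant $C_1\geq1$ with the following property. For every $\cK$, $\psi\in\Phi+\chi$ and $q\in\cS$, writing $E'=E_\tau(\psi,q)$,
\begin{enumerate}
\item[$i)$] either some $(z,E)\in\cK$ satisfies $E\subset C_1E'$ and $q\in z+C_1E$;
\item[$ii)$] or $H(\cK\cup\{(q,E')\},\psi)\geq H(\cK,\psi)+c\,\tau^{d+1}/|E'|$.
\end{enumerate}
\end{theo}

Thus a small cell either resembles an existing class or raises $H$ substantially. A large cell needs no class of its own, because the forecast can be spread over it. This gives a fractional rounding rule that is valid for every sequence.

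\begin{prop}
\label{prop:frac}
There are a number $b=C\tau^{d/2-1}$ and a deterministic online rule that maps $q_1,\ldots,q_t\in G$ to a probability measure $\nu_t$ on $G$, such that for all sequences and all $\varphi\in\cF$,
\[
\sum_{t=1}^Tf_t(\varphi)\leq C\tau T\qquad\text{and}\qquad\mu_T(G)\leq CM\enspace.
\]
Here $f_t(\varphi)=\sum_p\nu_t(p)J_\varphi(q_t,2d(p-q_t))$, and $\mu_t$ is the measure $\mu_t(p)=\max_{s\leq t}(\nu_s(p)-b)_+$.
\end{prop}

\section{Data-driven procedure}
\label{sec:proc}

Our forecaster draws a base forecast and then rounds it. We construct it in Section~\ref{subsec:plugin} and state its guarantees in Section~\ref{subsec:guar}.

\subsection{Plug-in forecaster}
\label{subsec:plugin}

\paragraph{Rounding rule.} The rule first replaces its input $q_t\in\cS$ by $[q_t]$, so we describe it for inputs in $G$. Let $\cB$ be the family of sets
\[
G\cap\Big\{q+\sum_{i=1}^d\alpha_iv_i:\ |\alpha_i|\leq1\Big\},\qquad q\in G,\quad v_1,\ldots,v_d\in G-G\enspace.
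\]
Then $\log|\cB|\leq C\log T$. The rule uses a fixed set $P\subset G$ that meets every $B\in\cB$ with $b|B|\geq1/4$. It also maintains increasing sets $V_t\subset G$ that meet every $B\in\cB$ with $\mu_t(B)\geq1/4$. Both are constructed in Appendix~\ref{app:3}. Put
\[
\gamma_t(\varphi)=J_\varphi(q_t,2(p_t-q_t))-2f_t(\varphi)\enspace,
\]
and let $\bar\varphi_t$ be the average of $\cF$ with weights proportional to $\exp(\tau\sum_{s<t}\gamma_s(\varphi))$. The rule outputs the first point $p_t\in P\cup V_t$, in a fixed order, such that $\gamma_t(\bar\varphi_t)\leq0$.

\paragraph{Base forecaster.} Let $Q=\cS\cap T^{-1}\mathbb Z^d$. A \emph{test} is a sequence of maps $w_t:Q\to[-1,1]^d$, where $w_t$ may depend on the past and on $x_t$. Lemma~\ref{lem:base} draws $q_t\in Q$ so that the residuals $\xi_t=y_t-q_t$ are nearly uncorrelated with each test in a given finite family.

Write $\pi_t(q)$ for the output of the rounding rule at round $t$ on input $q$. For each $\hat\varphi\in\cF$, fix a subgradient map $u_{\hat\varphi}$. We use three groups of tests:
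\begin{equation}
\label{eq:tests}
g_t;\qquad\pm e_i\mathbf 1_{\{\pi_t(q)=p\}}\quad(i\leq d,\ p\in G);\qquad-u_{\hat\varphi}(\pi_t(q))\quad(\hat\varphi\in\cF)\enspace.
\end{equation}
Each group receives prior weight $1/3$, shared equally among its members.

\begin{algorithm}[h]
\caption{Multi-class omniprediction}
\label{alg}
\begin{algorithmic}
\STATE {\bf Input:} horizon $T$ and the learner of Assumption~\ref{ass:learn}. At each round $t$:
\STATE {\bf\quad Step 1.} Observe $x_t$, query $g_t$, and compute $\pi_t(q)$ for all $q\in Q$;
\STATE {\bf\quad Step 2.} Draw $q_t$ by Lemma~\ref{lem:base} with the tests~\eqref{eq:tests};
\STATE {\bf\quad Step 3.} Announce $p_t=\pi_t(q_t)$ and update the rounding rule with $q_t$;
\STATE {\bf\quad Step 4.} Observe $y_t$ and send $\xi_t=y_t-q_t$ to the learner.
\end{algorithmic}
\end{algorithm}

\subsection{Statistical guarantees}
\label{subsec:guar}

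\subsubsection{Universal rounding guarantee}

The first result makes no assumption on the base forecasts. Let $\cR=\{2^j\tau:\ j\geq0,\ 2^j\tau\leq4d\}$.

\begin{theo}
\label{thm:round}
The sets $P$ and $V_t$ can be chosen so that the rounding rule is well defined and deterministic, and so that for every sequence $q_1,\ldots,q_T\in\cS$:
\begin{enumerate}
\item[$i)$] $\sum_tJ_\varphi(q_t,2(p_t-q_t))\leq C\tau T$ for all $\varphi\in\Phi$;
\item[$ii)$] $|V_T|\leq CM\log T$ and $|P|\leq C(M/\tau)\log T$;
\item[$iii)$] $\sum_{p\in P}J_{\hat\varphi}(p,re_i)\leq Cr^2(M/\tau)\log T$ for all $\hat\varphi\in\cF$, $r\in\cR$ and $i\leq d$.
\end{enumerate}
\end{theo}

The grid $G$ has about $M^2$ points. The rule achieves the same accuracy with about $M$ adaptively chosen points and a fixed set $P$. Although $P$ is larger than $V_T$, item $iii)$ says that few of its points lie where a given decision maker changes action abruptly.

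\subsubsection{Regret bounds}

We can now state our main result.

\begin{theo}
\label{thm:main}
Let Assumption~\ref{ass:learn} hold. Against any adversary, with probability at least $1-1/T$, Algorithm~\ref{alg} satisfies both
\[
\sup_{\ell\in\mathcal L}\Reg_T(\ell)\leq\rho_T+CT^{\frac{K+1}{K+3}}\log^{3/2}T\qquad\text{and}\qquad\Swap_T\leq CT^{\frac{K+1}{K+3}}\log^3T\enspace.
\]
\end{theo}

The swap regret bound needs no contexts and no assumption, since one may take $g_t=0$. The exponent is smaller than the calibration exponent $K/(K+1)$ for every $K$. It equals the exponent of our lower bound for $K+1$ classes.

\subsubsection{Optimal rates for three and four classes}

For few classes, rounding can be replaced by a small uniform perturbation, the device that \citet{denis} use to remove ties. Set $\sigma=T^{-2/(d+3)}/(2d)$ and announce
\begin{equation}
\label{eq:perturb}
p_t=(1-d\sigma)q_t+\sigma\zeta_t\in\cS\enspace,
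\end{equation}
where the $\zeta_t$ are independent and uniform on $[0,1]^d$.

\begin{theo}
\label{thm:few}
Let $K\in\{3,4\}$ and let Assumption~\ref{ass:learn} hold. For a suitable family of tests, the forecaster~\eqref{eq:perturb} satisfies, against any adversary,
\[
\sup_{\ell\in\mathcal L}\E[\Reg_T(\ell)]\leq\rho_T+CT^{\frac K{K+2}}\log^2T\enspace.
\]
\end{theo}

By~\eqref{eq:decomp}, the regret is always at most $8T$, so Theorem~\ref{thm:main} also holds in expectation. Combining the three regret theorems gives the following.

\begin{coro}
Let $\mathcal V_K(T)$ be the minimax value of $\sup_\ell\E[\Reg_T(\ell)]$ in the generalized linear model. Then $\mathcal V_3(T)=\widetilde\Theta(T^{3/5})$, $\mathcal V_4(T)=\widetilde\Theta(T^{2/3})$, and for all $K\geq3$,
\[
cT^{1-\frac2{K+2}}\leq\mathcal V_K(T)\leq CT^{1-\frac2{K+3}}\log^{3/2}T\enspace.
\]
\end{coro}

\section{Conclusion}
\label{sec:concl}

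Online omniprediction with $K$ classes requires $\varepsilon^{-K/2-O(1)}$ rounds, about the square root of the number used by calibration on a grid. The same number suffices to give small swap regret to all decision makers. The saving comes from placing forecast values adaptively, under the control of a maximum of shifted scores.

The exact exponent remains open for $K\geq5$. It also remains open for $K=3,4$ when the supremum over all losses is inside the expectation. Our lower bound uses contexts, so it does not apply to $\Swap_T$. Finally, it would be useful to reach our rates in time polynomial in $T$.

\begin{thebibliography}{99}
\bibitem[Alon et~al.(2009)]{alon} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM Journal on Computing}, 2009.
\bibitem[Arya et~al.(2012)]{afm} S.~Arya, G.~da~Fonseca, and D.~Mount. Polytope approximation and the Mahler volume. In \emph{SODA}, 2012.
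\bibitem[Awerbuch and Kleinberg(2008)]{ak} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 2008.
\bibitem[Bronshtein(1976)]{bron} E.~Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal}, 1976.
\bibitem[Bubeck et~al.(2015)]{bubeck} S.~Bubeck, O.~Dekel, T.~Koren, and Y.~Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. In \emph{COLT}, 2015.
\bibitem[Cesa-Bianchi and Lugosi(2006)]{cbl} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem[Denis et~al.(2021)]{denis} C.~Denis, R.~Elie, M.~Hebiri, and F.~Hu. Fairness guarantee in multi-class classification. arXiv:2109.13642, 2021.
\bibitem[Farina and Perdomo(2026)]{farina} G.~Farina and J.~C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to $\Phi$-regret minimization. arXiv:2604.19592, 2026.
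\bibitem[Fishelson et~al.(2025)]{fishelson} M.~Fishelson, R.~Kleinberg, P.~Okoroafor, R.~Paes~Leme, J.~Schneider, and Y.~Teng. Full swap regret and discretized calibration. In \emph{ALT}, 2025.
\bibitem[Foster and Vohra(1998)]{fv} D.~Foster and R.~Vohra. Asymptotic calibration. \emph{Biometrika}, 1998.
\bibitem[Gopalan et~al.(2022)]{gopalan22} P.~Gopalan, A.~Kalai, O.~Reingold, V.~Sharan, and U.~Wieder. Omnipredictors. In \emph{ITCS}, 2022.
\bibitem[Gopalan et~al.(2023)]{gopalan23} P.~Gopalan, L.~Hu, M.~Kim, O.~Reingold, and U.~Wieder. Loss minimization through the lens of outcome indistinguishability. In \emph{ITCS}, 2023.
\bibitem[Hu et~al.(2026)]{hty} L.~Hu, K.~Tian, and C.~Yang. Simultaneous Blackwell approachability and applications to multiclass omniprediction. arXiv:2602.17577, 2026.
\bibitem[Hu and Wu(2024)]{huwu} L.~Hu and Y.~Wu. Predict to minimize swap regret for all payoff-bounded tasks. In \emph{FOCS}, 2024.
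\bibitem[Kleinberg et~al.(2023)]{ucal} R.~Kleinberg, R.~Paes~Leme, J.~Schneider, and Y.~Teng. U-calibration: Forecasting for an unknown agent. In \emph{COLT}, 2023.
\bibitem[Lu et~al.(2025)]{lrs} J.~Lu, A.~Roth, and M.~Shi. Sample efficient omniprediction and downstream swap regret for non-linear losses. In \emph{COLT}, 2025.
\bibitem[Luo et~al.(2024)]{lss} H.~Luo, S.~Senapati, and V.~Sharan. Optimal multiclass U-calibration error and beyond. In \emph{NeurIPS}, 2024.
\bibitem[Macbeath(1952)]{macbeath} A.~Macbeath. A theorem on non-homogeneous lattices. \emph{Annals of Mathematics}, 1952.
\bibitem[Noarov et~al.(2025)]{noarov} G.~Noarov, R.~Ramalingam, A.~Roth, and S.~Xie. High-dimensional prediction for sequential decision making. In \emph{ICML}, 2025.
\bibitem[Okoroafor et~al.(2025)]{okk} P.~Okoroafor, R.~Kleinberg, and M.~Kim. Near-optimal algorithms for omniprediction. arXiv:2501.17205, 2025.
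\bibitem[Peng(2025)]{peng} B.~Peng. High dimensional online calibration in polynomial time. arXiv preprint, 2025.
\bibitem[Rivkin et~al.(2026)]{rivkin} J.~Rivkin, R.~Deo-Campo~Vuong, R.~Kleinberg, C.~Onyeze, E.~Sinanaj, and \'E.~Tardos. Improved multi-dimensional forecasting for swap regret. arXiv:2606.29533, 2026.
\bibitem[Rockafellar(1970)]{rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem[Roth and Shi(2024)]{rothshi} A.~Roth and M.~Shi. Forecasting for swap regret for all downstream agents. In \emph{EC}, 2024.
\bibitem[Schneider(2014)]{schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.
\bibitem[Vovk et~al.(2005)]{vovk} V.~Vovk, A.~Takemura, and G.~Shafer. Defensive forecasting. In \emph{AISTATS}, 2005.
\bibitem[Zinkevich(2003)]{zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
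\end{thebibliography}

\newpage
\begin{center}\Large\bf Appendix\end{center}
\appendix

Appendix~\ref{app:1} collects the tools. Appendix~\ref{app:2} proves the lower bound and the results on shifted scores. Appendix~\ref{app:3} analyzes the forecasters.

\section{Technical results}
\label{app:1}

For a symmetric convex body $E$, we write $\|\cdot\|_E$ for the norm with unit ball $E$, and $E^\circ$ for the polar body. For a convex function $\psi$, let
\[
\partial_\omega\psi(q)=\{\theta:\ \psi(q+v)\geq\psi(q)+\ip\theta v-\omega\ \text{ for all }v\in\R^d\}\enspace.
\]
If $\psi\in\Phi+\chi$, this is a compact convex subset of $[-3,3]^d$. We use the following classical facts.

\begin{lem}
\label{lem:classic}
\begin{enumerate}
\item[(a)] \citep{bron} For the uniform norm on $[-5d,5d]^d$, the set $\Phi$ contains a $\tau$-net of cardinality at most $\exp(C\tau^{-d/2})$.
\item[(b)] \citep[Section 23]{rock} For $\psi$ finite and convex, and $\omega>0$,
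\[
\max_{\theta\in\partial_\omega\psi(q)}\ip\theta v=\inf_{s>0}\frac{\psi(q+sv)-\psi(q)+\omega}{s}\enspace.
\]
\item[(c)] (Minkowski; see \citealp{schneider}) The centroid $\theta_0$ of a convex body $A\subset\R^d$ satisfies
$\max_{\theta\in A}\ip{\theta-\theta_0}v\geq\frac1{d+1}\max_{\theta,\theta'\in A}\ip{\theta-\theta'}v$ for all $v$.
\item[(d)] (Mahler; see \citealp{schneider}) Every symmetric convex body $E\subset\R^d$ satisfies $|E|\,|E^\circ|\geq c$.
\item[(e)] \citep{cbl} Exponential weights with rate $\eta$, run on $N$ experts with payoffs in $[-a,a]$, has regret at most $(\log N)/\eta+\eta a^2T/2$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{lem:J}
Let $\varphi$ be convex and $L$-Lipschitz for $\|\cdot\|_1$, and define $D(\cdot,p)$ from any subgradient $u$ at $p$.
\begin{enumerate}
\item[(a)] $J_\varphi(z,v)$ is even and convex in $v$, is $4L$-Lipschitz in $(z,v)$, and lies in $[0,2L\|v\|_1]$.
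\item[(b)] $D(p+v,p)\leq J_\varphi(p,v)$, and $2D(q,p)\leq D(2q-p,p)\leq2J_\varphi(q,2(p-q))$.
\item[(c)] $\int_\R J_\varphi(z+se_i,re_i)\,ds\leq2Lr^2$. If $r/\tau$ is a positive integer, then $\sum_{n\in\mathbb Z}J_\varphi(z+n\tau e_i,re_i)\leq2Lr^2/\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) is immediate. In (b), the first claim follows from $D(p+v,p)+D(p-v,p)=J_\varphi(p,v)$. The second follows from the convexity of $D(\cdot,p)$ and $D(p,p)=0$. For the third, subtract an affine function so that $\varphi\geq0=\varphi(q)$, and put $v=p-q$. Then $\ip uv\leq\varphi(q+2v)$, so
\[
D(q-v,q+v)\leq\varphi(q-v)+2\ip uv\leq\tfrac12\varphi(q-2v)+2\varphi(q+2v)\leq2J_\varphi(q,2v)\enspace.
\]
For (c), the second derivative of $\varphi$ along the line is a measure of mass at most $2L$. The second difference is its convolution with $s\mapsto(r-|s|)_+$. This kernel has integral $r^2$. When $r/\tau$ is an integer, its sum over any translate of $\tau\mathbb Z$ is $r^2/\tau$.
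\end{proof}

\begin{lem}[Base forecaster]
\label{lem:base}
Let $(w^j)_j$ be finitely many tests, with positive weights $\alpha_j$ summing to one. One can draw $q_t\in Q$ online so that, against any adversary, with probability at least $1-1/T$, for all $j$,
\[
\sum_{t=1}^T\ip{w^j_t(q_t)}{y_t-q_t}\leq8\sqrt{n_j\Lambda_j}\enspace.
\]
Here $n_j=|\{t:\ w^j_t(q_t)\neq0\}|$ and $\Lambda_j=\log(e^dT^2/\alpha_j)$.
\end{lem}

\begin{proof}
For $1\leq n\leq T$, set $\eta_{j,n}=\min(1/4,\sqrt{\Lambda_j/n})$, and define
\[
W_t=\sum_{j,n}\frac{\alpha_j}T\prod_{s\leq t}\big(1+\eta_{j,n}\ip{w_s^j(q_s)}{y_s-q_s}\big)\enspace.
\]
Each factor lies in $[1/2,3/2]$. We have $W_t/W_{t-1}=1+\ip{\bar w_t(q_t)}{y_t-q_t}$, for a map $\bar w_t:Q\to[-1,1]^d$ known before $q_t$ is drawn.

For any distribution of $y$, some $q\in Q$ is within $\ell_1$-distance $d/T$ of its mean. By the minimax theorem, there is thus a distribution of $q$ with $\E\ip{\bar w_t(q)}{y-q}\leq d/T$ for every label $y$. Draw $q_t$ from it. Then $\E W_T\leq e^d$, so $W_T\leq e^dT$ with probability at least $1-1/T$.

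Work on this event, and let $S$ be the sum to be bounded. We may assume $n_j\geq1$. If $n_j<16\Lambda_j$, then $S\leq2n_j\leq8\sqrt{n_j\Lambda_j}$. Otherwise, take $\eta=\eta_{j,n_j}=\sqrt{\Lambda_j/n_j}$. Since $\log(1+z)\geq z-z^2$ for $|z|\leq1/2$, we get $\eta S-4\eta^2n_j\leq\Lambda_j$. Hence $S\leq5\sqrt{n_j\Lambda_j}$.
\end{proof}

\begin{lem}[Small cells have many slopes]
\label{lem:polar}
Let $\psi\in\Phi+\chi$, $q\in\cS$, $\omega\in(0,1]$ and $E=E_\omega(\psi,q)$. Put $c_0=1/(4(d+1))$. There is a convex set $\Theta\subset\partial_\omega\psi(q)$ with $|\Theta|\geq c\,\omega^d/|E|$ such that
\[
\psi(q+v)-\psi(q)-\ip\theta v\geq\omega(c_0\|v\|_E-1)\qquad\text{for all }\theta\in\Theta,\ v\in\R^d\enspace.
\]
\end{lem}

\begin{proof}
We first bound the widths of $A=\partial_\omega\psi(q)$ from below. Let $\|v\|_E=1$, so that $J_\psi(q,v)=\omega$. Take a subgradient $u$ at $q$, and put $f(s)=\psi(q+sv)-\psi(q)-s\ip uv\geq0$. Then $f(1)+f(-1)=\omega$. Changing the sign of $v$ if necessary, assume $f(1)\geq\omega/2$.

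We have $(f(s)+\omega)/s\geq\omega/2$ for all $s>0$. This is clear for $s\leq1$, and follows from convexity for $s\geq1$. Lemma~\ref{lem:classic}(b) then gives $\max_{\theta\in A}\ip{\theta-u}v\geq\omega/2$. As $u\in A$, homogeneity yields
\[
\max_{\theta,\theta'\in A}\ip{\theta-\theta'}v\geq\frac\omega2\|v\|_E\qquad\text{for all }v\enspace.
\]
In particular, $A$ is a convex body. By Lemma~\ref{lem:classic}(c), its centroid $\theta_0$ satisfies
\[
\psi(q+v)-\psi(q)-\ip{\theta_0}v\geq\max_{\theta\in A}\ip{\theta-\theta_0}v-\omega\geq2c_0\omega\|v\|_E-\omega\enspace.
\]
Take $\Theta=\theta_0+c_0\omega E^\circ$. The stated inequality follows, and it implies $\Theta\subset A$. The volume bound is Lemma~\ref{lem:classic}(d).
\end{proof}

\section{Proofs for Section~\ref{sec:setting}}
\label{app:2}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use contexts in $\R^d\subset\R^n$, and only the comparators $x\mapsto0$ and $x\mapsto x$.

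\paragraph{The adversary.} Let $o=(1/K,\ldots,1/K)\in\R^d$, $r=1/(4K^2)$ and $0<\varepsilon\leq r/4$. A maximal packing of the sphere gives $m\geq c\,\varepsilon^{-(d-1)/2}$ Euclidean unit vectors $a_1,\ldots,a_m$ with $\ip{a_i}{a_j}\leq1-4\varepsilon/r$ for $i\neq j$. Draw $s\in\{-1,1\}^m$ uniformly. The contexts cycle through $a_1,\ldots,a_m$. In context $a_j$, the label is drawn independently with mean $z_j=o+(r+s_j\varepsilon)a_j$. Every label has probability at least $1/(2K)$.

\paragraph{The losses.} For $\beta\in[-\varepsilon,\varepsilon]^m$, define
\[
L_j(p)=\ip{a_j}{p-o}-r-\beta_j,\qquad\varphi=\max(0,L_1,\ldots,L_m),\qquad F(a)=\max_{p\in\cS}\big(\ip ap-\varphi(p)\big)\enspace.
\]
For either value of $s_j$,
\begin{equation}
\label{eq:pieces}
L_j(z_j)=s_j\varepsilon-\beta_j,\qquad L_i(z_j)\leq-2\varepsilon\quad(i\neq j)\enspace.
\end{equation}
Thus $\varphi=L_j$ at $o+(r+\varepsilon)a_j$, and $\varphi(o)=0$. For $\ell(a,y)=F(a)-\ip ay$, it follows that $-\ell(a_j,\cdot)=L_j$ and $\ell(0,\cdot)=0$. Moreover, $-\ell(a,\cdot)\leq\varphi$ on $\cS$ for every $a$. We may therefore take best responses in $\{0,a_1,\ldots,a_m\}$, preferring $0$ in case of a tie.

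In a round with context $a_j$, say that the forecaster \emph{guesses} $+1$ if $\ip{a_j}{p_t-o}>r$, and $-1$ otherwise. We consider two choices of $\beta$.
\begin{itemize}
\item Let $\beta_i=\varepsilon(s_i+1)/2$ for all $i$. By~\eqref{eq:pieces}, the action $0$ is optimal in every context. If $s_j=-1$ and the guess is $+1$, then $L_j(p_t)>0$ and the response is nonzero. Its expected excess loss is at least $\varepsilon$.
\item Let $\beta_i=\varepsilon(s_i-1)/2$ for all $i$. Now $a_j$ is optimal in context $a_j$. If $s_j=+1$ and the guess is $-1$, then $L_j(p_t)\leq0$ and the response is not $a_j$. Its expected excess loss is again at least $\varepsilon$.
\end{itemize}
Hence the two expected regrets sum to at least $\varepsilon$ times the expected number of wrong guesses.

\paragraph{Testing.} Condition on all signs other than $s_j$. At most $T/m$ past labels depend on $s_j$. Each contributes at most $C\varepsilon^2$ to the Kullback--Leibler divergence between the cases $s_j=\pm1$. The total is at most $CT\varepsilon^{(d+3)/2}$, which is below $1/2$ for $\varepsilon=cT^{-2/(d+3)}$ with $c$ small. By Pinsker's inequality, each guess is wrong with probability at least $1/4$. So, for some $s$ and one of the two losses, the expected regret is at least $\varepsilon T/8$.
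\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dicho}]
Take $\Theta\subset[-3,3]^d$ from Lemma~\ref{lem:polar} with $\omega=\tau$. Suppose that, at every $\theta\in\Theta$, the shifted score of $(q,E')$ exceeds those of all cells of $\cK$ by at least $\tau$. Then $H$ increases by at least $\tau|\Theta|$, and $ii)$ holds.

Otherwise, there are $\theta\in\Theta$ and $(z,E)\in\cK$ for which this fails. Put $f(v)=\psi(q+v)-\psi(q)-\ip\theta v$. Since $E$ is symmetric, the shifted score of $(z,E)$ equals
\[
\ip\theta q-\psi(q)-\frac1{|E|}\int_Ef(z-q+v)\,dv+\tau\log|E|\enspace.
\]
The same formula applies to $(q,E')$. The mean of $f$ over $E'$ is half the mean of $J_\psi(q,\cdot)$, hence at most $\tau/2$. Comparing the two scores gives
\[
\frac1{|E|}\int_Ef(z-q+v)\,dv\leq\frac{3\tau}2+\tau\log\frac{|E|}{|E'|}\enspace.
\]
Let $a$ be the mean of $\|z-q+v\|_{E'}$ over $v\in E$. By Lemma~\ref{lem:polar},
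\begin{equation}
\label{eq:compare}
c_0a\leq\frac52+\log\frac{|E|}{|E'|}\enspace.
\end{equation}
By symmetry and the triangle inequality, $a$ is at least $\|z-q\|_{E'}$, and at least the mean of $\|v\|_{E'}$ over $E$.

Let $s=\max_{v\in E}\|v\|_{E'}$, attained at $v_0$. On the subset $\frac34v_0+\frac14E$ of $E$, the norm $\|\cdot\|_{E'}$ is at least $s/2$. Hence $a\geq4^{-d}s/2$. Also $|E|\leq s^d|E'|$, so~\eqref{eq:compare} gives $cs\leq5/2+d\log s$. It follows that $s\leq C$, that is, $E\subset CE'$. Using~\eqref{eq:compare} again,
\[
\|z-q\|_{E'}\leq a\leq C\qquad\text{and}\qquad|E|\geq e^{-5/2}|E'|\enspace.
\]

It remains to show that $E'\subset CE$. Let $w\in E'$ and $n=\|w\|_E>0$. The translates $E+(3j/n)w$, for integers $0\leq j\leq n/3$, are disjoint and lie in $(s+1)E'$. Therefore $(n/3)|E|\leq(s+1)^d|E'|$, and $n\leq C$. We conclude that $q-z\in CE$, which proves $i)$.
\end{proof}

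\begin{proof}[Proof of Proposition~\ref{prop:frac}]
An online rule assigns a probability measure on $G$ to each sequence of length at most $T$. The rules thus form a finite product of simplices. For $(q_1,\ldots,q_T,\varphi)$ in the finite set $G^T\times\cF$, the cost
\[
\frac1{\tau T}\sum_tf_t(\varphi)+\frac{\mu_T(G)}M
\]
is convex and continuous in the rule, and both terms are nonnegative. By the minimax theorem, it suffices to find, for each prior on $G^T\times\cF$, a rule of expected cost at most $C$.

Fix a prior. Let $\psi_t=\E[\varphi\mid q_1,\ldots,q_t]+\chi$, which is a martingale with values in $\Phi+\chi$. Put $E_t=E_\tau(\psi_t,q_t)$. The rule will select a possibly random point $z_t$ with
\begin{equation}
\label{eq:zt}
2d(z_t-q_t)\in E_t\enspace,
\end{equation}
and $\nu_t$ will be the law of $[z_t]$ given $q_1,\ldots,q_t$. By~\eqref{eq:near}, $\|[z_t]-z_t\|_1\leq(d+1)\tau$. Lemma~\ref{lem:J}(a) then gives $f_t(\psi_t)\leq C\tau$. By linearity,
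\[
\E f_t(\varphi)=\E f_t(\psi_t-\chi)\leq C\tau\enspace.
\]
This bounds the first part of the cost. We now choose $z_t$.

\paragraph{Large cells.} If $|E_t|\geq\tau/M$, take $z_t$ uniform on $q_t+E_t/(2d)$. The event $[z_t]=p$ forces $z_t$ into a ball of radius $(d+1)\tau$. Hence $\nu_t(p)\leq C\tau^dM/\tau=:b$ for all $p$. These rounds contribute nothing to $\mu_T$.

\paragraph{Small cells.} We maintain a list $\cK_t$, starting from one arbitrary cell. To each cell $(z,E)$ we attach a set $N(z,E)$ of at most $C$ points, such that every point of $z+C_1E$ is within $\|\cdot\|_E$-distance $1/(2dC_1)$ of one of them. Such a set exists by the usual volume argument.

Suppose that $|E_t|<\tau/M$. If $i)$ of Theorem~\ref{thm:dicho} fails for $(\cK_{t-1},\psi_t,q_t)$, add $(q_t,E_t)$ to the list. In all other rounds, leave the list unchanged. Now $\cK_t$ contains a cell $(z,E)$ with $E\subset C_1E_t$ and $q_t\in z+C_1E$. So some $z_t\in N(z,E)$ satisfies~\eqref{eq:zt}, and we select it. It follows that $\mu_T(G)\leq C|\cK_T|$.

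\parag{}Each addition to the list raises $H(\cdot,\psi_t)$ by at least $c\tau^{d+1}M/\tau=c/M$. Since $H$ is convex in $\psi$ and $\psi_t$ is a martingale, Jensen's inequality gives
\begin{align*}
\E H(\cK_t,\psi_t)&\geq\E H(\cK_{t-1},\psi_t)+\frac cM\E\big[|\cK_t|-|\cK_{t-1}|\big]\\
&\geq\E H(\cK_{t-1},\psi_{t-1})+\frac cM\E\big[|\cK_t|-|\cK_{t-1}|\big]\enspace.
\end{align*}
Summing over $t$ and using $|H|\leq C$, we obtain $\E|\cK_T|\leq CM$.
\end{proof}

\section{Proofs for Section~\ref{sec:proc}}
\label{app:3}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We construct $P$, then $V_t$, and finally analyze the output.

\paragraph{The fixed set.} Include each point of $G$ in $P$ independently with probability $\min(1,C_2b\log T)$. For $C_2$ large, a union bound shows that, with probability at least $0.9$, $P$ meets every $B\in\cB$ with $b|B|\geq1/4$. Since $b|G|\leq CM/\tau$, Markov's inequality gives the bound on $|P|$ with probability at least $0.9$.

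Fix $\hat\varphi$, $r$ and $i$, and let $Y$ be the sum in $iii)$. The grid is covered by $C\tau^{1-d}$ lines parallel to $e_i$. By Lemma~\ref{lem:J}(c),
\[
\E Y\leq Cb\tau^{-d}r^2\log T\leq Cr^2(M/\tau)\log T\enspace.
\]
The variable $Y$ is a sum of independent terms in $[0,2r]$, so $\E e^{Y/(2r)}\leq e^{\E Y/r}$. Therefore $\mathbb P(Y>2\E Y+2rs)\leq e^{-s}$. Take $s=\log(10d|\cF||\cR|)\leq CM$, and note that $rM\leq r^2M/\tau$. Then $iii)$ holds with probability at least $0.9$. We fix a set $P$ having all three properties.

\paragraph{The adaptive set.} Let $\Lambda=4\log(|\cB|+2)$, $V_0=\emptyset$ and $\mu_0=0$. Define
\[
\Gamma_t=\sum_{B\in\cB:\,B\cap V_t=\emptyset}e^{\Lambda\mu_t(B)}+e^{|V_t|-2\Lambda\mu_t(G)}\enspace.
\]
Once $\mu_t$ is known, consider adding each $p$ to $V_{t-1}$ independently with probability $1-e^{-\Lambda(\mu_t(p)-\mu_{t-1}(p))}$. Each term of the sum keeps its previous value in expectation. The last term does not increase in expectation, because $1+(e-1)x\leq e^{2x}$. So some outcome satisfies $\Gamma_t\leq\Gamma_{t-1}$, and we let $V_t$ be the first such outcome.

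Thus $\Gamma_t\leq|\cB|+1$ for all $t$. This forces $V_t$ to meet every $B$ with $\mu_t(B)\geq1/4$. With Proposition~\ref{prop:frac}, it also gives
\[
|V_T|\leq2\Lambda\mu_T(G)+\log(|\cB|+1)\leq CM\log T\enspace.
\]

\paragraph{The output.} First assume that the inputs lie in $G$. By Markov's inequality, the set
\[
Z=\{p\in G:\ J_{\bar\varphi_t}(q_t,2d(p-q_t))\leq2f_t(\bar\varphi_t)\}
\]
satisfies $\nu_t(Z)\geq1/2$. Among the bases of $\mathrm{span}(Z-q_t)$ contained in $Z-q_t$, choose one spanning the largest volume. Complete it with zero vectors to get $v_1,\ldots,v_d$. By Cramer's rule, every vector of $Z-q_t$ has coordinates in $[-1,1]$ in this basis. So the set $B\in\cB$ defined by $q_t,v_1,\ldots,v_d$ contains $Z$.

We have $1/2\leq\nu_t(B)\leq b|B|+\mu_t(B)$. Hence $B$ contains a point $p\in P\cup V_t$. The vector $2(p-q_t)$ lies in the convex hull of the vectors $\pm2dv_i$. By Lemma~\ref{lem:J}(a),
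\[
J_{\bar\varphi_t}(q_t,2(p-q_t))\leq2f_t(\bar\varphi_t)\enspace.
\]
The rule is therefore well defined.

The payoffs $\gamma_t$ are linear in $\varphi$, are bounded by $C$ on $\cF$, and satisfy $\gamma_t(\bar\varphi_t)\leq0$. Lemma~\ref{lem:classic}(e) gives
\[
\max_{\varphi\in\cF}\sum_t\gamma_t(\varphi)\leq CM/\tau+C\tau T\leq C\tau T\enspace.
\]
Together with Proposition~\ref{prop:frac}, this proves $i)$ for $\varphi\in\cF$. Passing from $\cF$ to $\Phi$ changes each term by at most $4\tau$. Passing from $[q_t]$ to $q_t$ changes it by at most $C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\in G$, let $n_p=|\{t:\ p_t=p\}|$ and $S_p=\sum_{t:p_t=p}\xi_t$. Sums over $p$ below run over points with $n_p>0$. We work on the event of Lemma~\ref{lem:base}. On this event, for all $p\in G$ and $\hat\varphi\in\cF$,
\begin{equation}
\label{eq:event}
\sum_t\ip{g_t}{\xi_t}\leq C\tau T,\qquad\|S_p\|_1\leq C\sqrt{n_p\log T},\qquad-\sum_t\ip{u_{\hat\varphi}(p_t)}{\xi_t}\leq C\tau T\enspace.
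\end{equation}
Here we used~\eqref{eq:scales} and $\log T\leq CM$. The rest of the proof is deterministic. Fix a loss, with its $\varphi$, $u$ and $D$. Let $\hat\varphi\in\cF$ be within $\tau$ of $\varphi$ on $[-5d,5d]^d$, and write $\hat u=u_{\hat\varphi}$.

\paragraph{Omniprediction.} Sum~\eqref{eq:decomp} over $t$. The terms $D(q_t,p_t)$ are bounded by Lemma~\ref{lem:J}(b) and Theorem~\ref{thm:round}$\,i)$. Assumption~\ref{ass:learn}, \eqref{eq:event} and the Cauchy--Schwarz inequality then give
\begin{align}
\Reg_T(\ell)&\leq\rho_T+C\tau T+\sum_p\ip{\hat u(p)-u(p)}{S_p}\nonumber\\
&\leq\rho_T+C\tau T+C\Big(T\log T\sum_p\|\hat u(p)-u(p)\|_\infty^2\Big)^{1/2}\enspace.\label{eq:omni}
\end{align}
The points of $V_T$ contribute at most $CM\log T$ to the last sum.

For $p\in P$, fix a coordinate $i$ and put $\delta_p=|\hat u_i(p)-u_i(p)|\leq2$. A subgradient coordinate lies between the backward and forward difference quotients. Therefore
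\[
r\delta_p\leq J_{\hat\varphi}(p,re_i)+2\tau\qquad\text{for all }r\in\cR\enspace.
\]
So $\delta_p\geq4\tau/r$ implies $J_{\hat\varphi}(p,re_i)\geq2\tau$. By Theorem~\ref{thm:round}$\,iii)$, this happens for at most $C(r/\tau)^2M\log T$ points of $P$. Each range $4\tau/r\leq\delta_p<8\tau/r$, with $r\in\cR$, thus contributes at most $CM\log T$ to $\sum_{p\in P}\delta_p^2$. There are at most $C\log T$ such ranges. The remaining points have $\delta_p\leq4\tau$, and contribute at most $16\tau^2|P|\leq CM\log T$.

The sum in~\eqref{eq:omni} is therefore at most $CM\log^2T$. The first bound follows from~\eqref{eq:scales}.

\paragraph{Swap regret.} Let $\bar y_p$ and $\bar q_p$ be the means of $y_t$ and $q_t$ over the rounds with $p_t=p$, and put $\bar\xi_p=S_p/n_p$. The supremum over $\kappa$ equals $\sum_pn_pD(\bar y_p,p)$. The function $D(\cdot,p)$ is convex, and $\bar y_p$ is the midpoint of $2\bar q_p-p$ and $p+2\bar\xi_p$. Using Lemma~\ref{lem:J}(b) and Theorem~\ref{thm:round}$\,i)$,
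\begin{align*}
\sum_pn_pD(\bar y_p,p)&\leq\frac12\sum_tD(2q_t-p_t,p_t)+\frac12\sum_pn_pD(p+2\bar\xi_p,p)\\
&\leq C\tau T+\frac12\sum_pn_pJ_\varphi(p,2\bar\xi_p)\enspace.
\end{align*}
In the last sum, the points of $V_T$ contribute at most
\[
4\sum_{p\in V_T}\|S_p\|_1\leq C\sqrt{|V_T|\,T\log T}\leq C\tau T\log T\enspace.
\]

For $p\in P$, let $r_p$ be the smallest element of $\cR$ with $r_p\geq2d\|\bar\xi_p\|_\infty$. It exists because $\|\bar\xi_p\|_\infty\leq1$. By Lemma~\ref{lem:J}(a),
\[
J_\varphi(p,2\bar\xi_p)\leq\frac1d\sum_iJ_\varphi(p,r_pe_i)\leq4\tau+\frac1d\sum_iJ_{\hat\varphi}(p,r_pe_i)\enspace.
\]
If $r_p=\tau$, this is at most $6\tau$. Otherwise $r_p<4d\|\bar\xi_p\|_\infty$, and~\eqref{eq:event} gives $n_p\leq Cr_p^{-2}\log T$. By Theorem~\ref{thm:round}$\,iii)$,
\[
\sum_{p\in P}n_pJ_\varphi(p,2\bar\xi_p)\leq6\tau T+\sum_{r\in\cR}\frac{C\log T}{r^2}\sum_i\sum_{p\in P}J_{\hat\varphi}(p,re_i)\leq6\tau T+C\frac M\tau\log^3T\enspace.
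\]
The second bound follows from~\eqref{eq:scales}.
\end{proof}

For Theorem~\ref{thm:few}, we need the entropy of the smoothed best responses. For a Lipschitz function $f$, define
\[
m_f(q)=\E\,\nabla f\big((1-d\sigma)q+\sigma\zeta\big),\qquad q\in\cS\enspace,
\]
where $\zeta$ is uniform on $[0,1]^d$. Only the values of $f$ on $\cS$ matter. Integrating in one coordinate shows that
\begin{equation}
\label{eq:smooth}
\|m_f\|_\infty\leq\frac2\sigma\sup_\cS|f|\enspace.
\end{equation}

\begin{lem}
\label{lem:entropy}
For $\sigma\leq\delta\leq1$, the class $\{m_\varphi:\ \varphi\in\Phi\}$ has a $C\delta$-cover $\mathcal M_\delta$ in the uniform norm, with
\[
\log|\mathcal M_\delta|\leq C\sigma^{-(d-1)/2}\delta^{-(d+1)/2}\log^2(1/\sigma)\enspace.
\]
\end{lem}

\begin{proof}
Fix $\varphi$ and put $\psi=\varphi+\chi$, so that $m_\psi=m_\varphi$. We approximate $\psi$ by a maximum of few affine functions, using high precision only where its gradient is unstable.

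\paragraph{Unstable points.} Let $U_\omega$ be the set of $z\in[-3,3]^d$ at which $\partial_\omega\psi(z)$ has $\ell_\infty$-diameter at least $\delta$. For $\theta,\theta'\in\partial_\omega\psi(z)$, we have $r(\theta_i-\theta'_i)\leq J_\psi(z,re_i)+2\omega$. Take $r=4\omega/\delta$. Then each $z\in U_\omega$ satisfies $J_\psi(z,re_i)\geq2\omega$ for some $i$. Lemma~\ref{lem:J}(c) gives $|U_\omega|\leq C\omega/\delta^2$.

Next, let $\omega\leq1$, $q\in\cS$, $v\in E_\omega(\psi,q)$ and $\theta\in\partial_\omega\psi(q)$. The function
\[
f(w)=\psi(q+w)-\psi(q)-\ip\theta w+\omega
\]
is nonnegative, and $f(v)+f(-v)\leq3\omega$. Hence $f(v)\leq\inf f+3\omega$, that is, $\theta\in\partial_{3\omega}\psi(q+v)$. In particular, $q\in\cS\cap U_\omega$ implies $q+E_\omega(\psi,q)\subset U_{3\omega}$.

Consider the levels $\omega=2^j\delta\sigma\leq\delta^2$, for $j\geq0$. At the top level, set $A_\omega=\cS$ and $A'_\omega=[-3,3]^d$. At the other levels, set $A_\omega=\cS\cap U_\omega$ and $A'_\omega=U_{3\omega}$. In all cases, $|A'_\omega|\leq C\omega/\delta^2$, and $q+E_\omega(\psi,q)\subset A'_\omega$ for every $q\in A_\omega$.

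\paragraph{Sampling affine minorants.} Fix a level with $A_\omega\neq\emptyset$, and draw an affine minorant of $\psi$ as follows. With probability $1/2$, take a tangent at a uniform point of $A'_\omega$. Otherwise, draw a slope uniformly in $[-3,3]^d$ and take the largest affine minorant with that slope, if there is one.

Let $q\in A_\omega$ and $E=E_\omega(\psi,q)$. The minorant is within $\omega$ of $\psi$ at $q$ if the tangency point lies in $q+E/2$, by Lemma~\ref{lem:J}(b). The same holds if the slope drawn lies in $\partial_\omega\psi(q)$. By Lemma~\ref{lem:polar}, one of these events has occurred with probability at least
\[
c\Big(\frac{|E|\delta^2}\omega+\frac{\omega^d}{|E|}\Big)\geq c\,\delta\,\omega^{(d-1)/2}\enspace.
\]
The set $A_\omega$ contains an $\omega$-net for $\|\cdot\|_1$ of size at most $(C/\omega)^d$. By a union bound, some $C\delta^{-1}\omega^{-(d-1)/2}\log(1/\sigma)$ minorants have a maximum within $\omega$ of $\psi$ on this net. All these functions are $3$-Lipschitz, so the error is at most $7\omega$ on $A_\omega$. Discard the minorants that are not within $\omega$ of $\psi$ at any net point. The others have coefficients bounded by $C$.

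Let $\tilde\psi$ be the maximum of the minorants kept at all levels. Since $d\geq2$, the counts form a geometric series, with total
\[
N\leq C\sigma^{-(d-1)/2}\delta^{-(d+1)/2}\log(1/\sigma)\enspace.
\]

\paragraph{Approximation error.} Put $f=\psi-\tilde\psi\geq0$. Let $q\in\cS$ be a point where $\psi$ and $\tilde\psi$ are differentiable, and let $\omega$ be the lowest level with $q\in A_\omega$. If $\omega=\delta\sigma$, then $f(q)\leq7\delta\sigma$. Otherwise $q\notin U_{\omega/2}$. Since $\nabla\tilde\psi(q)\in\partial_{7\omega}\psi(q)$, both $\nabla\psi(q)$ and $\nabla\psi(q)-\nabla f(q)/14$ belong to $\partial_{\omega/2}\psi(q)$. Hence $\|\nabla f(q)\|_\infty\leq14\delta$.

Write $f=\min(f,7\delta\sigma)+(f-7\delta\sigma)_+$. The first part is handled by~\eqref{eq:smooth}. The gradient of the second is bounded by $14\delta$ almost everywhere on $\cS$. Thus $\|m_\psi-m_{\tilde\psi}\|_\infty\leq28\delta$.

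Finally, round the coefficients of $\tilde\psi$ to multiples of $\sigma^2$. By~\eqref{eq:smooth}, this adds an error of at most $C\sigma\leq C\delta$. At most $(C/\sigma^2)^{CN}$ functions can arise in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\delta_j=2^{-j}$ for $0\leq j\leq j_*$, where $\sigma\leq\delta_{j_*}<2\sigma$. We may take $\mathcal M_1=\{0\}$. Let $C_3\geq1$ be such that each $\mathcal M_{\delta_j}$ is a $C_3\delta_j$-cover. For $1\leq j\leq j_*$, the $j$-th group of tests consists of the maps
\[
\frac{m'-m}{3C_3\delta_j},\qquad m\in\mathcal M_{\delta_j},\quad m'\in\mathcal M_{\delta_{j-1}},
\]
that have uniform norm at most one. A last group contains only $g_t$. We apply Lemma~\ref{lem:base}, giving equal weight to the groups and equal weight to the tests within a group. Since $(d+1)/2\leq2$, Lemma~\ref{lem:entropy} shows that a test of group $j$ has
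\[
\Lambda\leq C\sigma^{-(d-1)/2}\delta_j^{-2}\log^2T\enspace.
\]

Write $m_\varphi$ as the telescoping sum of its successive approximations, plus a remainder of norm at most $C\sigma$. With probability at least $1-1/T$, for all $\varphi\in\Phi$,
\[
\sum_t\ip{g_t-m_\varphi(q_t)}{\xi_t}\leq C\sigma T+C(j_*+1)\sqrt{T\sigma^{-(d-1)/2}}\,\log T\leq CT^{\frac{d+1}{d+3}}\log^2T\enspace.
\]
The left-hand side never exceeds $4T$, so the bound also holds in expectation.

Now fix $\ell\in\mathcal L$. We have $D(q_t,p_t)\leq2\|q_t-p_t\|_1\leq C\sigma$. By~\eqref{eq:decomp} and Assumption~\ref{ass:learn},
\[
\Reg_T(\ell)\leq\rho_T+C\sigma T+\sum_t\ip{g_t-u(p_t)}{\xi_t}\enspace.
\]
The perturbation $\zeta_t$ is independent of $(q_t,y_t)$, and $u=\nabla\varphi$ almost everywhere. Therefore $\E\ip{u(p_t)}{\xi_t}=\E\ip{m_\varphi(q_t)}{\xi_t}$. Taking expectations concludes the proof, since $(d+1)/(d+3)=K/(K+2)$.
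\end{proof}

\end{document}
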